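# Unions of random spanning trees: sharp Poisson thresholds and a local limit theorem on every graph

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $M$ be the number of repeated edges, counted with multiplicity, among $k$ independent uniform spanning trees of a graph. For $K_n$, the approximation of $M$ by $\mathrm{Po}(k(k-1))$ was known for $k=O(n^\alpha)$ with $\alpha<1/9$. We show that it holds if and only if $k=o(\sqrt n)$, and we find the limiting distance in the critical window. Approximation by some Poisson law holds if and only if $k=o(n)$. Our main theorem has no restriction on the graph or on $k$: the variable $M$ satisfies a Gaussian local limit theorem with the optimal error $C/\operatorname{Var}M$, where $C$ is an absolute constant. It holds for all finite real determinantal projection measures.

## 1. Introduction

Let $T_1,\dots,T_k$ be the edge sets of independent uniform spanning trees of a connected graph on $n$ vertices, where $k\ge2$. Put
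$$M=k(n-1)-|T_1\cup\dots\cup T_k|,\qquad \mu=\mathbb EM,\qquad \sigma^2=\operatorname{Var}M .$$
We write $\varphi$ and $\Phi$ for the standard normal density and distribution function. The letters $c,C$ denote positive absolute constants that may change from line to line. The constants in $O(\cdot)$ and $\asymp$ are also absolute.

### Previous results

For $K_n$ and fixed $k$, Janson [12] proved that $M$ converges in law to $\mathrm{Po}(k(k-1))$. James, Larson, Montealegre and Salmon [11, Theorem 1.2] proved that $d_{TV}(M,\mathrm{Po}(k(k-1)))\to0$ when $k=O(n^\alpha)$ with $\alpha<1/9$. To my knowledge this is the widest range previously established.

For $k=2$, Dey and Terlov [6] and Bóna, Burghart and Wagner [4] applied the Stein–Chen method to $K_n$. The latter obtained $d_{TV}(M,\mathrm{Po}(2))\le27/n$. They also treat two trees in complete multipartite graphs and in $G(n,p)$, and they ask for conditions for Poisson approximation on general graphs.

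A weighted graph consisting of parallel edges between two vertices gives the classical urn model. For that model, Hwang and Janson [9] proved a local limit theorem with error $C/\sigma^2$, uniformly in all parameters. Barbour [2] obtained total variation approximations.

### New results

The first theorem determines the exact range of each approximation on $K_n$.

**Theorem 1.** Let the graph be $K_n$ with $n\ge3$, and put $p=2/n$ and $q=1-p$. Then
$$\mu=\binom n2(q^k-1+kp),\qquad \sigma^2=(1+\vartheta)\binom n2q^k(1-q^k-kpq^{k-1}),\qquad 0\le\vartheta\le\frac1{2n-4}. \tag{1}$$
In the following statements, limits are taken as $n\to\infty$ with $k=k(n)\ge 2$.

**(a)** Uniformly in $n$ and $k$,
$$d_{TV}\big(M,\mathrm{Po}(k(k-1))\big)=2\Phi\Big(\frac{k^2}{3n}\Big)-1+O\Big(\frac kn\Big). \tag{2}$$
If $k/\sqrt n\to y\in[0,\infty]$, this distance tends to $2\Phi(y^2/3)-1$. In particular, it tends to $0$ if and only if $k=o(\sqrt n)$.

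**(b)** We have $d_{TV}(M,\mathrm{Po}(\mu))\le 24k/n$. Moreover, $\inf_\nu d_{TV}(M,\mathrm{Po}(\nu))\to0$ if and only if $k=o(n)$.

**(c)** The variable $(M-\mu)/\sigma$ is asymptotically standard normal if and only if $k\to\infty$ and $\log n-k/n\to\infty$. The local limit theorem (4) below holds throughout this range.

We now describe the general setting. Let $\mathcal E$ be a finite set and $K$ an orthogonal projection of rank $r$ on $\mathbb R^{\mathcal E}$. The *determinantal set with kernel $K$* is the random $r$-element set $T\subseteq\mathcal E$ satisfying $\mathbb P(S\subseteq T)=\det K_S$, where $K_S$ is the principal submatrix on $S$.

By the transfer current theorem [5, 15], the uniform or weighted spanning tree of any finite connected multigraph is such a set. In that case $K_{ee}$ is the conductance of $e$ times the effective resistance between its endpoints.

Let $T_1,\dots,T_k$ be independent copies of $T$, and let $M=kr-|\bigcup_iT_i|$. Write
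$$p_e=K_{ee},\quad q_e=1-p_e,\quad \rho_{ef}=K_{ef}^2\mathbf 1_{\{e\ne f\}},\quad \rho(A,B)=\sum_{e\in A,\,f\in B}\rho_{ef}.$$
Split $\mathcal E$ into the *light* elements $L=\{e:kp_e\le1\}$ and the *heavy* elements $H=\mathcal E\setminus L$. Set
$$V_0=\sum_{e\in L}(kp_e)^2+\sum_{e\in H}q_e^k,\qquad V=V_0+k\rho(L,H). \tag{3}$$

**Theorem 2 (main theorem).** For every $K$ and every $k\ge2$, we have $\sigma^2\asymp V$. If $\sigma\ge1$, then for every integer $a$, with $x=(a-\mu)/\sigma$,
$$\Big|\mathbb P(M=a)-\frac{\varphi(x)}{\sigma}\Big|\le \frac{C}{\sigma^2}\,\mathrm e^{-c|x|}. \tag{4}$$
Consequently,
$$\sum_{a\in\mathbb Z}\Big|\mathbb P(M=a)-\frac1\sigma\varphi\Big(\frac{a-\mu}\sigma\Big)\Big|\le \frac C\sigma .$$
Along any sequence of pairs $(K,k)$ with $\sigma>0$, the variable $(M-\mu)/\sigma$ is asymptotically standard normal if and only if $V\to\infty$.

The order $\sigma^{-2}$ in (4) is optimal. For $k=2$ and $b$ triangles sharing one vertex, $M-b$ is $\mathrm{Bin}(b,1/3)$, whose first Edgeworth correction is nonzero.

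The case $r=1$ contains the finite-urn theorem of Hwang and Janson. Replacing $K$ by $\mathrm{Id}-K$ gives the same local limit theorem for $|T_1\cap\dots\cap T_k|$. If all $p_e$ equal $p$, as on an edge-transitive graph, then $V\asymp|\mathcal E|\min(1,kp)^2(1-p)^k$.

The last result gives a general sufficient condition of the kind asked for in [4], for every $k$.

**Theorem 3.** For every $K\neq0$ and every $k\ge2$,
$$d_{TV}(M,\mathrm{Po}(\mu))\le 2\min(1,\mu^{-1})\sum_e(kp_e)^3
\qquad\text{and}\qquad d_{TV}(M,\mathrm{Po}(\mu))\le 12\,k\max_ep_e .$$

### Method

Theorem 3 follows from a standard Stein–Chen argument once the covariances are understood.

For Theorem 2 we estimate the characteristic function in two ranges, as in [10]. Near the origin we use a zero-free disc, obtained by Asano contraction [1]. The link between zeros and normal approximation is developed in [14, 16]. The light–heavy split follows [9].

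The main new step is the estimate away from the origin, in Section 5. We reveal part of each tree so that $M$ becomes nearly a linear statistic of a determinantal set. A supermartingale (Lemma 6) shows that enough variance survives.

## 2. Tools

Let $I_{ie}=\mathbf 1\{e\in T_i\}$, and call $(I_{1e},\dots,I_{ke})$ the *column* of $e$. Put
$$X_e=\sum_iI_{ie}\sim\mathrm{Bin}(k,p_e),\qquad Y_e=\mathbf 1\{X_e=0\},\qquad U=\sum_eY_e .$$
Then $M=\sum_e(X_e-1)_+=U+kr-|\mathcal E|$, so $M$ and $U$ differ by a constant.

For $e\ne f$ we have $\operatorname{Cov}(I_{ie},I_{if})=-\rho_{ef}$. The identity $K^2=K$ gives
$$\sum_f\rho_{ef}=p_eq_e. \tag{5}$$
Light elements satisfy $q_e\ge1/2$ and $q_e^k\ge1/4$. If $B\sim\mathrm{Bin}(m,p)$ with $mp\le1$, and $a\ge1$, then
$$\mathbb E[a^B;B\ge2]\le\mathbb E\Big[\binom B2a^B\Big]\le a^2\mathrm e^a(mp)^2. \tag{6}$$

We use the following standard facts [8, 15].

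* **(D1)** The complement of $T$ is determinantal with kernel $\mathrm{Id}-K$. By Hadamard's inequality, $\mathbb P(S\subseteq T)\le\prod_{e\in S}p_e$ and $\mathbb P(S\cap T=\emptyset)\le\prod_{e\in S}q_e$.
* **(D2)** For $D\subseteq\mathcal E$, the count $|T\cap D|$ is distributed as a sum of independent Bernoulli variables whose means are the eigenvalues of $K_D$. Its variance is $\rho(D,\mathcal E\setminus D)$.
* **(D3)** Let $0<p_e<1$ and $u=(K_{fe})_{f\ne e}$. Given whether $e\in T$, the set $T\setminus\{e\}$ is determinantal with projection kernel $K_{\mathcal E\setminus\{e\}}+\eta uu^{\mathsf T}$. Here $\eta=-1/p_e$ if $e\in T$, and $\eta=1/q_e$ otherwise. If $p_e\in\{0,1\}$, then $u=0$ and we take $\eta=0$. In all cases $\mathbb E\eta=0$.

**Lemma 4.** For each $e$, let $g_e\ge0$ be a function of the column of $e$.

(a) If the $g_e$ are all nondecreasing or all nonincreasing, then $\mathbb E\prod_eg_e\le\prod_e\mathbb Eg_e$.

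(b) In general, $\mathbb E\prod_eg_e\le\prod_e(\mathbb Eg_e^2)^{1/2}$.

*Proof.* First consider a single set $T_1$. In (a), write each $g_e$ as $\alpha_e+\beta_eI_{1e}$, or each as $\alpha_e+\beta_e(1-I_{1e})$, with $\alpha_e,\beta_e\ge0$. Expand the product and apply (D1). For (b), every function on $\{0,1\}$ is monotone. Separate the nondecreasing factors from the others by Cauchy–Schwarz, and apply (a) to each group.

For $k$ sets, apply this case to $T_k$ with the other sets fixed, and use induction. ∎

**Lemma 5.** Let $a_e,b_e$ be $\{0,1\}$-valued functions of the column of $e$, all nondecreasing or all nonincreasing. Let $w_{ef}\ge0$ satisfy $w_{ee}=0$, $\sum_fw_{ef}\le1$ and $\sum_ew_{ef}\le d_f$, where $d_f\ge1$. Then, for $\theta\ge0$,
$$\log\mathbb E\exp\Big(\theta\sum_{e,f}w_{ef}a_eb_f\Big)\le\theta\sum_{e,f}w_{ef}\,\mathrm e^{2\theta d_f}\,\mathbb Ea_e\,\mathbb Eb_f .$$

*Proof.* Expand the exponential and apply Lemma 4(a) to each monomial. This shows that the expectation can only increase when the columns are made independent.

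For independent coordinates, Finner's inequality [7] states that $\mathbb E\prod_\alpha g_\alpha^{\beta_\alpha}\le\prod_\alpha(\mathbb Eg_\alpha)^{\beta_\alpha}$ for nonnegative functions and exponents. Its hypothesis is that, for each coordinate, the exponents of the functions depending on that coordinate sum to at most $1$.

Apply it with $g_{ef}=\exp(2\theta d_fa_eb_f)$ and $\beta_{ef}=w_{ef}/(2d_f)$. Each column has total exponent at most $\frac12+\frac12$. Finally, for $e\ne f$ and independent columns,
$$\log\mathbb Eg_{ef}\le(\mathrm e^{2\theta d_f}-1)\,\mathbb Ea_e\,\mathbb Eb_f\le2\theta d_f\,\mathrm e^{2\theta d_f}\,\mathbb Ea_e\,\mathbb Eb_f .\qquad∎$$

**Lemma 6 (variance survives exposure).** Let $\mathcal E=D\sqcup F\sqcup R$ and $v=\operatorname{Var}\big(|T\cap D|\,\big|\,T\cap R\big)$. For $0\le\theta\le1$,
$$\mathbb E\,\mathrm e^{-\theta v}\le \mathrm e^{-\theta\rho(D,F)} .$$

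*Proof.* Reveal the elements of $R$ one at a time. Let $B$ and $B'$ be the $D\times F$ blocks of the conditional kernel before and after one step. Expectations in this step are conditional on the earlier steps. By (D3),
$$B'=B+\eta\,u_Du_F^{\mathsf T},\qquad \mathbb E\eta=0 .$$
An off-diagonal block of an orthogonal projection $P$ is also a block of $P-\frac12\mathrm{Id}$. Hence $\|B\|_{\rm op},\|B'\|_{\rm op}\le\frac12$.

Let $\Delta=\|B'\|_{\rm HS}^2-\|B\|_{\rm HS}^2$, where $\|\cdot\|_{\rm HS}$ is the Hilbert–Schmidt norm. Then $\Delta=\eta\,u_D^{\mathsf T}(B+B')u_F$, so
$$|\Delta|\le|\eta|\,|u_D|\,|u_F|=\|B'-B\|_{\rm op}\le1 .$$
Since $\mathbb E\eta=0$, we also have
$$\mathbb E\Delta=\mathbb E\eta^2\,|u_D|^2|u_F|^2\ge\mathbb E\Delta^2 .$$
The inequality $\mathrm e^y\le1+y+y^2$ for $|y|\le1$ now gives $\mathbb E\mathrm e^{-\theta\Delta}\le1-\theta\,\mathbb E\Delta+\theta^2\,\mathbb E\Delta^2\le1$.

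Thus $\exp(-\theta\|B\|_{\rm HS}^2)$ is a supermartingale. Initially $\|B\|_{\rm HS}^2=\rho(D,F)$. At the end the kernel is a projection on $\mathbb R^{D\sqcup F}$, so $\|B\|_{\rm HS}^2=v$ by (D2). ∎

Define $h(0)=h(1)=1$ and $h(x)=4^x$ for integers $x\ge2$.

**Lemma 7.** Let $\xi$ be a determinantal set with a projection kernel. Let $D$ be a disjoint union of subsets $D^\alpha$ of its ground set. Put $x_\alpha=|\xi\cap D^\alpha|$ and $v=\operatorname{Var}|\xi\cap D|$. If $z=\mathrm e^{\mathrm it}$ and $0\le\gamma\le\min(\frac14,1-\cos t)$, then
$$\big|\mathbb Ez^{\#\{\alpha:\,x_\alpha=0\}}\big|\le \mathrm e^{-\gamma v}\,\mathbb E\prod_\alpha h(x_\alpha).$$

*Proof.* Let $P$ be the kernel. By (D3), given $e\in\xi$, the set $\xi\setminus\{e\}$ has kernel $P-yy^{\mathsf T}$ on the original ground set, where $y=P_{\cdot e}/\sqrt{P_{ee}}$ is a unit vector. The ordered eigenvalues of $P_D$ therefore weakly decrease, by at most $1$ in total. Since $\lambda(1-\lambda)$ is $1$-Lipschitz on $[0,1]$, the variance of $|\xi\cap D|$ changes by at most $1$.

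Iterating, the variance given $S\subseteq\xi$ is at least $v-|S|$. By (D2) and the identity $|1-\lambda+\lambda z|^2=1-2\lambda(1-\lambda)(1-\cos t)$,
$$\big|\mathbb E[z^{-|\xi\cap D|};S\subseteq\xi]\big|\le \mathrm e^{-\gamma(v-|S|)}\,\mathbb P(S\subseteq\xi). \tag{7}$$

Newton's forward difference formula gives $z^{(x-1)_+}=\sum_jb_j\binom xj$ for integers $x\ge0$, where $b_0=1$, $b_1=0$ and $|b_j|\le2^j$. Hence
$$\prod_\alpha z^{(x_\alpha-1)_+}=\sum_{S\subseteq D}\mathbf 1\{S\subseteq\xi\}\prod_\alpha b_{|S\cap D^\alpha|}.$$
Now use $\mathbf 1\{x=0\}=1-x+(x-1)_+$ and apply (7) to each $S$. The modulus in the lemma is at most
$$\mathrm e^{-\gamma v}\,\mathbb E\prod_\alpha\sum_j|b_j|\,\mathrm e^{\gamma j}\binom{x_\alpha}j .$$
The inner sum is at most $h(x_\alpha)$, because $b_1=0$ and $2\mathrm e^\gamma\le3$. ∎

## 3. The variance

Define $\hat Y_e=Y_e+q_e^{k-1}X_e$. Up to a constant, this is $Y_e$ minus its Hájek projection. For all $e,f$, independence of the $T_i$ gives
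$$\operatorname{Cov}(Y_e,I_{if})=-q_e^{k-1}\operatorname{Cov}(I_{ie},I_{if}).$$
Therefore
$$\operatorname{Cov}(\hat Y_e,X_f)=0. \tag{8}$$
It follows that
$$\operatorname{Var}\hat Y_e=q_e^k(1-q_e^k)-kp_eq_e^{2k-1}=\mathbb P(X_e=0)\,\mathbb P(X_e\ge2), \tag{9}$$
and, for $e\ne f$,
$$\operatorname{Cov}(\hat Y_e,\hat Y_f)=(q_eq_f-\rho_{ef})^k-(q_eq_f)^k+k\rho_{ef}(q_eq_f)^{k-1}\ge0 . \tag{10}$$
The last inequality holds because $y^k$ is convex on $[0,\infty)$.

**Proposition 8.** We have $\sigma^2\asymp V$. Moreover, $\log\mathbb E\mathrm e^{s(M-\mu)}\le C\sigma^2$ for real $|s|\le\frac12$.

*Proof.* For light $e$,
$$\mathbb P(X_e\ge2)\ge\binom k2p_e^2q_e^{k-2}\ge\frac{(kp_e)^2}{16}.$$
For heavy $e$, comparison with $\mathrm{Bin}(k,1/k)$ gives $\mathbb P(X_e\ge2)\ge1/16$. By (8)–(10),
$$\sigma^2\ge\operatorname{Var}\sum_e\hat Y_e\ge\sum_e\operatorname{Var}\hat Y_e\ge V_0/64. \tag{11}$$

Let $N_e=(X_e-1)_+$ for light $e$, and $N_e=Y_e$ for heavy $e$. With $N=\sum_eN_e$ and $X_L=\sum_{e\in L}X_e$, we have
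$$U=|L|-X_L+N,\qquad \operatorname{Var}X_L=k\rho(L,H). \tag{12}$$
By (6), $\sum_e(\mathbb E\mathrm e^{2N_e}-1)\le CV_0$. Lemma 4(b) then gives $\log\mathbb E\mathrm e^N\le CV_0$.

By Lemma 4(a), the $N_e$ are pairwise nonpositively correlated within each of $L$ and $H$. Thus $\operatorname{Var}N\le2\sum_e\mathbb EN_e^2\le CV_0$. Now (11) and (12) yield
$$\sigma^2\le2k\rho(L,H)+CV_0,\qquad k\rho(L,H)\le2\sigma^2+CV_0\le C\sigma^2 .$$
Together with (11), this proves $\sigma^2\asymp V$.

Let $|s|\le\frac12$. Since $X_L$ is distributed as a sum of independent Bernoulli variables, $\log\mathbb E\mathrm e^{-2s(X_L-\mathbb EX_L)}\le\operatorname{Var}X_L$. Since $N\ge0$,
$$\mathbb E\mathrm e^{2s(N-\mathbb EN)}\le\mathbb E\mathrm e^{N+\mathbb EN}\le(\mathbb E\mathrm e^N)^2\le\mathrm e^{CV_0}.$$
Cauchy–Schwarz and (12) finish the proof. ∎

## 4. The characteristic function near zero

**Proposition 9.** The polynomial $\mathbb Ez^U$ has no zero in $|z-1|<1$. The cumulants of $M$ satisfy $|\kappa_j|\le C\,2^jj!\,\sigma^2$ for $j\ge2$.

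*Proof.* Call a multi-affine polynomial *good* if it has no zero in the open unit polydisc.

We recall Asano's contraction [1]. Suppose $\alpha+\beta s+\beta's'+\omega ss'$ is good. Setting $s=s'$ and considering the product of the roots gives $\alpha\ne0$ and $|\omega|\le|\alpha|$. Hence $\alpha+\omega s$ is good.

Now suppose $\sum_S\alpha_Ss^S$ and $\sum_S\beta_S(s')^S$ are good, where $s^S=\prod_{e\in S}s_e$. Multiply them and contract each pair $(s_e,s'_e)$ in turn, with the other variables fixed. This shows that $\sum_S\alpha_S\beta_Ss^S$ is good.

By (D1),
$$\sum_S\mathbb P(S\cap T=\emptyset)\,s^S=\det\big(\mathrm{Id}+\operatorname{diag}(s)(\mathrm{Id}-K)\big).$$
This polynomial is good because $\|\mathrm{Id}-K\|_{\rm op}\le1$. Hence so is
$$\sum_S\mathbb P(S\cap T=\emptyset)^ks^S=\mathbb E\prod_e(1+s_eY_e).$$
Taking every $s_e=z-1$ proves the first claim.

Consequently $\Lambda(\zeta)=\log\mathbb E\mathrm e^{\zeta(M-\mu)}$, with $\Lambda(0)=0$, is analytic for $|\zeta|<\log2$. For $|\zeta|\le\frac12$, Proposition 8 gives
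$$\operatorname{Re}\Lambda(\zeta)\le\Lambda(\operatorname{Re}\zeta)\le C\sigma^2 .$$
Carathéodory's inequality says that an analytic function vanishing at $0$, with real part at most $A$ on $|\zeta|\le R$, has $j$th Taylor coefficient of modulus at most $2AR^{-j}$. This gives the cumulant bound. ∎

## 5. The characteristic function away from zero

**Proposition 10.** For $|t|\le\pi$, we have $|\mathbb E\mathrm e^{\mathrm itU}|\le\exp(-ct^4V)$.

*Proof.* Assume $t\ne0$ and let $\gamma=\min(\frac1{160},1-\cos t)$. Let $\varepsilon\in(0,\frac12]$ be a parameter to be chosen at the end. Put
$$\ell_e=\begin{cases}k,&e\in L,\\ 1/p_e,&e\in H,\end{cases}\qquad m_e=\max(1,\lfloor\varepsilon\ell_e\rfloor),\qquad k_0=\lceil k/2\rceil .$$
Then $\ell_e\le k$, $\ell_ep_e\le1$, $m_e\ge\varepsilon\ell_e/2$ and $k-m_e\ge k_0$. Define
$$A_e=\mathbf 1\{e\notin T_1\cup\dots\cup T_{k-m_e}\},\qquad Z_f=\mathbf 1\{f\in T_1\cup\dots\cup T_{k_0}\},$$
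$$w_{ef}=\ell_e\rho_{ef},\qquad \Gamma=\sum_{e,f}w_{ef}A_eZ_f .$$
Call $e$ *active* if $A_e=1$. Only active elements contribute to $U$.

**Step 1: partial exposure.** For each $e$, inspect $I_{1e},I_{2e},\dots$ in order. Stop at the first $1$, or after inspecting $I_{k-m_e,e}$, whichever comes first. Let $\mathcal F_i$ be generated by the inspections made in $T_1,\dots,T_i$. Partition $\mathcal E$ into
$$R_i=\{e:I_{ie}\text{ is inspected}\},\qquad D_i=\{e\text{ active}:i>k-m_e\},\qquad F_i=\mathcal E\setminus(R_i\cup D_i).$$
This partition is $\mathcal F_{i-1}$-measurable, and $T_i$ is independent of $\mathcal F_{i-1}$.

Every atom of $\mathcal F_k$ has the form $\bigcap_i\{T_i\cap R_i=\omega_i\}$, where the sets $R_i$ and $\omega_i$ are fixed by the atom. Given $\mathcal F_k$, the $T_i$ therefore remain independent. By (D3), the set
$$\xi=\{(i,e):e\in T_i\setminus R_i\}$$
is conditionally determinantal, with a block-diagonal projection kernel.

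For active $e$, let $D^e=\{(i,e):k-m_e<i\le k\}$. Then $|\xi\cap D^e|=X_e$, and $U$ is the number of these sets that $\xi$ misses. Applying Lemma 7 conditionally on $\mathcal F_k$, and then Cauchy–Schwarz, gives
$$|\mathbb E\mathrm e^{\mathrm itU}|\le\mathbb E[\mathrm e^{-\gamma v}\Pi]\le(\mathbb E\mathrm e^{-2\gamma v})^{1/2}(\mathbb E\Pi^2)^{1/2}, \tag{13}$$
where
$$\Pi=\prod_eh(A_eX_e),\qquad v=\sum_iv_i,\qquad v_i=\operatorname{Var}\big(|T_i\cap D_i|\,\big|\,\mathcal F_i\big).$$

Lemma 6 gives $\mathbb E[\mathrm e^{-4\gamma v_i}\mid\mathcal F_{i-1}]\le\mathrm e^{-4\gamma\rho(D_i,F_i)}$. An active $e$ belongs to $D_i$ for exactly $m_e$ indices $i$, all larger than $k_0$. If $Z_f=1$, then $f\in F_i$ for every $i>k_0$. Hence
$$\sum_i\rho(D_i,F_i)\ge\sum_{e,f}m_e\rho_{ef}A_eZ_f\ge\varepsilon\Gamma/2 .$$
Successive conditioning therefore yields
$$\mathbb E\exp(-4\gamma v+2\gamma\varepsilon\Gamma)\le1. \tag{14}$$

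**Step 2: the lower tail of $\Gamma$.** We claim that
$$\mathbb E\mathrm e^{-s\Gamma}\le\mathrm e^{-sV/160}\qquad\text{for }0\le s\le\tfrac1{160}. \tag{15}$$
Discarding the terms with $e$ heavy and $f$ light gives $\Gamma\ge\Gamma_1-\Psi_1+\Gamma_2-\Psi_2$, where
$$\Gamma_1=\sum_{e\in\mathcal E,\,f\in H}w_{ef}A_e,\qquad \Psi_1=\sum_{e\in\mathcal E,\,f\in H}w_{ef}A_e(1-Z_f),$$
$$\Gamma_2=\sum_{e,f\in L}w_{ef}Z_f,\qquad \Psi_2=\sum_{e,f\in L}w_{ef}(1-A_e)Z_f .$$
Let $S_j=\mathbb E\Gamma_j$ and $\theta=4s\le\frac1{40}$. By (5), $\sum_fw_{ef}\le1$ and $\sum_ew_{ef}\le kp_f$.

Thus $\Gamma_1$ is a combination of the $A_e$, and $\Gamma_2$ of the $Z_f$, with coefficients in $[0,1]$. Lemma 4(a) and the inequality $1-\mathrm e^{-y}\ge0.9y$ on $[0,\frac1{40}]$ give
$$\log\mathbb E\mathrm e^{-\theta\Gamma_j}\le-0.9\,\theta S_j\qquad(j=1,2).$$

The factors $A_e$ and $1-Z_f$ in $\Psi_1$ are nonincreasing, and the factors in $\Psi_2$ are nondecreasing. So Lemma 5 applies to both, with $d_f=\max(1,kp_f)$. For heavy $f$,
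$$\mathrm e^{2\theta d_f}\,\mathbb E(1-Z_f)\le\mathrm e^{-(1/2-2\theta)kp_f}\le\mathrm e^{-0.45}<0.8 .$$
For light $e$ and $f$,
$$\mathrm e^{2\theta d_f}\,\mathbb E(1-A_e)\le\tfrac34\,\mathrm e^{0.05}<0.8 .$$
Hence $\log\mathbb E\mathrm e^{\theta\Psi_j}\le0.8\,\theta S_j$ for $j=1,2$. Hölder's inequality with four equal exponents now gives
$$\log\mathbb E\mathrm e^{-s\Gamma}\le-s(S_1+S_2)/10 .$$

It remains to show that $V\le16(S_1+S_2)$. Put
$$J=k\rho(L,H),\qquad J_H=\sum_{e\in H}\frac{q_e^{k-1}}{p_e}\,\rho(\{e\},H),\qquad J_L=\sum_{f\in L}k^2p_f\,\rho(L,\{f\}).$$
We have $\mathbb EA_e\ge q_e^{k-1}$, which is at least $\frac14$ for light $e$. For light $f$ we have $\mathbb EZ_f\ge1-\mathrm e^{-kp_f/2}\ge kp_f/4$. Therefore
$$S_1\ge J/4+J_H,\qquad S_2\ge J_L/4 .$$
On the other hand, splitting the sum (5) between $L$ and $H$ gives
$$\sum_{e\in H}q_e^k=\sum_{e\in H}\frac{q_e^{k-1}}{p_e}\,p_eq_e\le J_H+J,\qquad \sum_{f\in L}(kp_f)^2\le2\sum_{f\in L}k^2p_f\cdot p_fq_f\le2J_L+2J .$$
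So $V\le J_H+2J_L+4J\le16(S_1+S_2)$, which proves (15).

Since $2\gamma\varepsilon\le\frac1{160}$, Cauchy–Schwarz with (14) and (15) gives
$$\mathbb E\mathrm e^{-2\gamma v}\le(\mathbb E\mathrm e^{-2\gamma\varepsilon\Gamma})^{1/2}\le\mathrm e^{-\gamma\varepsilon V/160}. \tag{16}$$

**Step 3: the factor $\Pi$.** If $m_e=1$, then $A_eX_e\le1$ and $h(A_eX_e)=1$. If $m_e\ge2$, then
$$m_ep_e\le\varepsilon\min(1,kp_e)\le\tfrac12,\qquad\text{and so}\qquad \mathbb EA_e=q_e^{k-m_e}\le2q_e^k .$$
Given $A_e=1$, the variable $X_e$ is $\mathrm{Bin}(m_e,p_e)$. By (6) with $a=4^4$,
$$\mathbb Eh(A_eX_e)^4\le1+C\varepsilon^2q_e^k\min(1,kp_e)^2 .$$
Lemma 4(b) gives $\mathbb E\Pi^2\le\exp(C\varepsilon^2V_0)$.

Substituting this and (16) into (13), we obtain
$$|\mathbb E\mathrm e^{\mathrm itU}|\le\exp\big(-\gamma\varepsilon V/320+C\varepsilon^2V\big).$$
Choose $\varepsilon$ to be a sufficiently small absolute multiple of $\gamma$. Since $\gamma\ge ct^2$, the proposition follows. ∎

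## 6. Proof of Theorem 2

Proposition 8 gives $\sigma^2\asymp V$. Assume $\sigma\ge1$. By Proposition 9, there is an absolute $\delta\in(0,\frac18]$ such that
$$|\Lambda(\zeta)-\sigma^2\zeta^2/2|\le C\sigma^2|\zeta|^3\le\sigma^2|\zeta|^2/4\qquad\text{for }|\zeta|\le2\delta .$$
Let $g(\zeta)=\mathrm e^{\Lambda(\zeta)}-\mathrm e^{\sigma^2\zeta^2/2}$. Using $|\mathrm e^y-1|\le|y|\mathrm e^{|y|}$, we get
$$|g(s+\mathrm it)|\le C\sigma^2(\sigma^{-3}+|t|^3)\,\mathrm e^{-\sigma^2t^2/4}\qquad\text{for }|s|\le\delta/\sigma,\ |t|\le\delta. \tag{17}$$
Fourier inversion, with Proposition 10 on $\delta\le|t|\le\pi$, gives
$$\mathbb P(M=a)-\frac{\varphi(x)}\sigma=\frac1{2\pi\mathrm i}\int_{-\mathrm i\delta}^{\mathrm i\delta}g(\zeta)\,\mathrm e^{-\zeta\sigma x}\,d\zeta+O(\mathrm e^{-c\sigma^2}).$$

Move the segment of integration to $\operatorname{Re}\zeta=s:=\operatorname{sgn}(x)\,\delta/\sigma$. By (17), the two horizontal sides contribute $O(\mathrm e^{-c\sigma^2})$, and the new vertical side contributes $O(\sigma^{-2}\mathrm e^{-\delta|x|})$. This proves (4) for $|x|\le\sigma$.

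For $|x|>\sigma$, Markov's inequality gives
$$\mathbb P(M=a)\le\mathrm e^{\Lambda(s)-\delta|x|}\le C\sigma^{-2}\mathrm e^{-\delta|x|/2}.$$
The term $\varphi(x)/\sigma$ satisfies the same final bound, so (4) holds in this range too.

Summing (4) over $a$ gives the bound $C/\sigma$, and hence asymptotic normality when $\sigma\to\infty$. Conversely, suppose $\sigma$ stays bounded along a subsequence. Chebyshev's inequality then shows that the integer-valued variable $M$ has an atom of mass bounded away from zero. This excludes a normal limit. ∎

## 7. Proof of Theorem 3

A family of random variables is *negatively associated* if nondecreasing functions of disjoint subfamilies have nonpositive covariance. Determinantal sets have this property [15, Theorem 6.5], and it is preserved under independent unions of families [13]. So the family $(I_{ie})$ is negatively associated.

We follow the Stein–Chen method [3]. For $A\subseteq\mathbb Z_{\ge0}$, the Stein equation
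$$\mu g(j+1)-jg(j)=\mathbf 1_A(j)-\mathbb P(\mathrm{Po}(\mu)\in A)$$
has a solution with $|g(j+1)-g(j)|\le\beta:=\min(1,\mu^{-1})$ [3, Lemma 1.1.1].

Put $M_e=(X_e-1)_+$ and $W_e=M-M_e$. Then $\mathbb E[Mg(M)-\mu g(M+1)]$ is the sum over $e$ of
$$\mathbb E\big[M_e\big(g(M)-g(W_e+1)\big)\big]+\operatorname{Cov}\big(M_e,g(W_e+1)\big)+\mathbb EM_e\;\mathbb E\big[g(W_e+1)-g(M+1)\big].$$
Both functions $j\mapsto\beta j\pm g(j+1)$ are nondecreasing. By negative association, the middle term has modulus at most $-\beta\operatorname{Cov}(M_e,W_e)$. Therefore
$$d_{TV}(M,\mathrm{Po}(\mu))\le\beta\Big(\sum_e\big[\mathbb EM_e(M_e-1)+(\mathbb EM_e)^2\big]-\sum_{e\ne f}\operatorname{Cov}(M_e,M_f)\Big). \tag{18}$$

Since $M_e(M_e-1)\le2\binom{X_e}3$ and $M_e\le\min\big(X_e,\binom{X_e}2\big)$, the square bracket is at most $(\frac13+\frac12)(kp_e)^3$.

Next, $M_e=\hat Y_e-1+b_eX_e$ with $b_e=1-q_e^{k-1}\le kp_e$. By (8), (10) and (5),
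$$-\sum_{e\ne f}\operatorname{Cov}(M_e,M_f)\le k\sum_{e,f}b_eb_f\rho_{ef}\le k\sum_eb_e^2p_eq_e\le\sum_e(kp_e)^3 .$$
With (18), this proves the first bound.

For the second bound we may assume $k\max_ep_e\le1$. Then
$$\mathbb EM_e=q_e^k-1+kp_e\ge\binom k2p_e^2-\binom k3p_e^3\ge\frac{(kp_e)^2}6 .$$
Hence $2\mu^{-1}\sum_e(kp_e)^3\le12k\max_ep_e$. ∎

## 8. Proof of Theorem 1

For $K_n$ we have $p_e=p=2/n$. Also $\rho_{ef}=n^{-2}$ for adjacent edges, and $\rho_{ef}=0$ for disjoint edges.

**Mean and variance.** The formula for $\mu$ is immediate. Since $\sum_eX_e$ is constant, $\sigma^2=\operatorname{Var}\sum_e\hat Y_e$. By (9), the diagonal terms give the main term in (1), and each is at least $\binom k2p^2q^{2k-2}$.

By (10) and Taylor's theorem, the covariance of two adjacent edges lies between $0$ and $\binom k2q^{2k-4}n^{-4}$. The covariance of disjoint edges is zero. Each edge has $2(n-2)$ neighbours, so
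$$0\le\vartheta\le\frac{2(n-2)}{n^4p^2q^2}=\frac1{2n-4}.$$

**Part (c).** If $k\le n/2$, then $V=\binom n2(kp)^2\asymp k^2$. If $k>n/2$, then $V=\binom n2q^k$. The latter is at most $n^2\mathrm e^{-2k/n}$, and is of that order when $k\le n^2$. Thus $V\to\infty$ exactly when $k\to\infty$ and $\log n-k/n\to\infty$. Theorem 2 gives (c). These formulas also show that $\sigma^2=O(k^2)$ for all $k$.

**Part (b).** The upper bound is Theorem 3. For the converse, suppose that along a subsequence $2k/n\to x\in(0,\infty]$ and $d_{TV}(M,\mathrm{Po}(\nu_n))\to0$. By (1), $\mu\to\infty$ and
$$\frac{\sigma^2}\mu\to\tau:=\frac{\mathrm e^{-x}\big(1-(1+x)\mathrm e^{-x}\big)}{\mathrm e^{-x}-1+x},$$
with $\tau=0$ if $x=\infty$. We have $\tau<1$, because for $X\sim\mathrm{Po}(x)$ the numerator is $\mathbb P(X=0)\mathbb P(X\ge2)$ and the denominator is $\mathbb E(X-1)_+$.

Since $M/\mu\to1$ in probability, we must have $\nu_n\sim\mu$. So $\mathrm{Po}(\nu_n)$ gives every interval of length $2\sqrt\mu$ mass at most $2\Phi(1)-1+o(1)$. However,
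$$\mathbb P(|M-\mu|\le\sqrt\mu)\to2\Phi(\tau^{-1/2})-1>2\Phi(1)-1 .$$
This follows from Theorem 2 if $\tau>0$, and from Chebyshev's inequality if $\tau=0$. We have reached a contradiction.

**Part (a).** Let $\lambda=k(k-1)$. To prove (2), we may assume that $k/n$ is below a small absolute constant. By (b), it suffices to prove (2) with $M$ replaced by $\mathrm{Po}(\mu)$. Expanding (1) gives
$$0\le\lambda-\mu=\frac{2k^3}{3n}+O\Big(\frac{k^2}n+\frac{k^4}{n^2}\Big). \tag{19}$$
In particular $\eta:=(\lambda-\mu)/\lambda=O(k/n)$, and we may assume $\mu\ge\lambda/2$.

The likelihood ratio of two Poisson laws is monotone. Hence
$$d_{TV}(\mathrm{Po}(\mu),\mathrm{Po}(\lambda))=\max_{j\ge0}\big[\mathbb P(\mathrm{Po}(\mu)\le j)-\mathbb P(\mathrm{Po}(\lambda)\le j)\big]=\max_{j\ge0}\int_\mu^\lambda\frac{\mathrm e^{-s}s^j}{j!}\,ds .$$
Let $\varphi_s$ be the $N(0,s)$ density. The classical Poisson local limit theorem gives $\mathrm e^{-s}s^j/j!=\varphi_s(j-s)+O(1/s)$, uniformly in $j$. Differentiating in the variance gives
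$$|\varphi_s(u)-\varphi_\lambda(u)|\le C\eta\,\lambda^{-1/2}\,\mathrm e^{-u^2/(4\lambda)}\qquad\text{for }\mu\le s\le\lambda .$$
So the integral equals
$$\Phi\Big(\frac{j-\mu}{\sqrt\lambda}\Big)-\Phi\Big(\frac{j-\lambda}{\sqrt\lambda}\Big)+O(\eta).$$
As a function of real $j$, the main term is largest at $j=(\lambda+\mu)/2$ and has derivative $O(\eta)$. Therefore
$$d_{TV}(\mathrm{Po}(\mu),\mathrm{Po}(\lambda))=2\Phi\Big(\frac{\lambda-\mu}{2\sqrt\lambda}\Big)-1+O(k/n).$$
By (19), the argument of $\Phi$ is $\frac{k^2}{3n}(1+O(k/n))+O(k/n)$. Since $\varphi(u)$ and $u\varphi(u)$ are bounded, (2) follows.

Formula (2) gives the stated limit whenever $k=o(n)$. It remains to treat subsequences along which $2k/n\to x\in(0,\infty]$. There
$$\mu/\lambda\to2(\mathrm e^{-x}-1+x)/x^2<1,$$
with limit $0$ if $x=\infty$. The means of $M$ and $\mathrm{Po}(\lambda)$ thus differ by order $k^2$, while both standard deviations are $O(k)$. By Chebyshev's inequality the distance tends to $1$, as claimed. ∎

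## References

1. T. Asano, Theorems on the partition functions of the Heisenberg ferromagnets, *J. Phys. Soc. Japan* 29 (1970), 350–359.
2. A. D. Barbour, Univariate approximations in the infinite occupancy scheme, *ALEA* 6 (2009), 415–433.
3. A. D. Barbour, L. Holst and S. Janson, *Poisson Approximation*, Oxford University Press, 1992.
4. M. Bóna, F. Burghart and S. Wagner, On the intersection of pairs of trees, arXiv:2501.18570.
5. R. Burton and R. Pemantle, Local characteristics, entropy and limit theorems for spanning trees and domino tilings via transfer-impedances, *Ann. Probab.* 21 (1993), 1329–1371.
6. P. S. Dey and G. Terlov, Random optimization problems at fixed temperatures, arXiv:2402.07825.
7. H. Finner, A generalization of Hölder's inequality and some probability inequalities, *Ann. Probab.* 20 (1992), 1893–1901.
8. J. B. Hough, M. Krishnapur, Y. Peres and B. Virág, Determinantal processes and independence, *Probab. Surveys* 3 (2006), 206–229.
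9. H.-K. Hwang and S. Janson, Local limit theorems for finite and infinite urn models, *Ann. Probab.* 36 (2008), 992–1022.
10. V. Jain, W. Perkins, A. Sah and M. Sawhney, Approximate counting and sampling via local central limit theorems, *Proc. STOC* 2022.
11. A. James, M. Larson, D. Montealegre and A. Salmon, Unions of random trees and applications, arXiv:1701.06208.
12. S. Janson, Random trees in a graph and trees in a random graph, *Math. Proc. Cambridge Philos. Soc.* 100 (1986), 319–330.
13. K. Joag-Dev and F. Proschan, Negative association of random variables with applications, *Ann. Statist.* 11 (1983), 286–295.
14. J. L. Lebowitz, B. Pittel, D. Ruelle and E. R. Speer, Central limit theorems, Lee–Yang zeros, and graph-counting polynomials, *J. Combin. Theory Ser. A* 141 (2016), 147–183.
15. R. Lyons, Determinantal probability measures, *Publ. Math. IHÉS* 98 (2003), 167–212.
16. M. Michelen and J. Sahasrabudhe, Central limit theorems and the geometry of polynomials, arXiv:1908.09020.
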